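\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\biboptions{numbers,sort&compress}
\numberwithin{equation}{section}
\journal{ }

\def\fg{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\fd{\mathfrak{d}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\fw{\mathfrak{w}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\bC{\mathbb{C}}
\def\bN{\mathbb{N}}
\def\bZ{\mathbb{Z}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Res{\mathrm{Res}}
\def\ptl{\partial}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\begin{frontmatter}

\title{Classification of simple Harish-Chandra modules over the Virasoro and super-Virasoro algebras of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

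\begin{abstract}
We classify the simple Harish-Chandra modules over the Krichever-Novikov algebra of vector fields and over its $N=1$ superalgebra, for any genus, any number of punctures and any central character. Such a module is smooth at the incoming points, or smooth at the outgoing points, or comes from tensor densities with values in a simple flat bundle. This extends the theorems of Mathieu and Su to all punctured Riemann surfaces.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The symbols $\bZ$, $\bN$ and $\bC$ stand for the integers, the positive integers and the complex numbers. The ground field is $\bC$, and $U(L)$ is the enveloping algebra of $L$. Modules over a Lie superalgebra, their submodules and their filtrations are $\bZ_2$-graded, and $\Pi$ is the change of parity.

A theorem of Mathieu \cite{Ma} (see also \cite{MP}), conjectured by Kac, says that a simple Virasoro module with finite dimensional weight spaces is a highest weight module, a lowest weight module or a module of the intermediate series. Su \cite{Su} proved the same for the Neveu-Schwarz and Ramond algebras. Shorter proofs, using jet modules \cite{B} and the $A$-cover \cite{BF}, were found by Cai, Liu and L\"u \cite{CLL} and by Cai and L\"u \cite{CL}. The other superconformal algebras are treated in \cite{CL2,MMZ} and the papers cited there.

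All these algebras live on the sphere with two punctures. Krichever and Novikov \cite{KN} attached a Virasoro algebra to a Riemann surface of any genus. The construction was extended to superalgebras \cite{BMRR} and to any number of incoming and outgoing points \cite{Sch}. In general these algebras have no grading and no element $L_0$. The substitute introduced in \cite{KN} is an almost grading, and almost-graded modules with finite dimensional components take the place of Harish-Chandra modules. The basic examples are tensor densities and modules whose degrees are bounded on one side, such as semi-infinite forms \cite{KN,Sch,Sh}. To our knowledge, the simple almost-graded modules have not been described for any curve of positive genus.

In this paper we show that Mathieu's trichotomy holds on every punctured curve, for the Virasoro algebra and for its $N=1$ superalgebra. A simple almost-graded module either has degrees bounded above, or has degrees bounded below, or is one of the modules $L(E,\lambda)$ built from $\lambda$-densities with values in a simple algebraic flat bundle $E$ (Corollary \ref{almost}). In the last case the center acts trivially and the module determines $(E,\lambda)$. Thus the parameter in $\bC/\bZ$ of the intermediate series becomes a flat bundle, which may have any rank and irregular singularities at the punctures. We work with a filtered notion of Harish-Chandra module which contains all almost-graded modules. For this notion the list is both necessary and sufficient (Theorem \ref{maintheo}), the modules of highest weight type being exactly the simple smooth modules over the local algebras at the punctures.

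The proofs in \cite{BF,CLL,CL} rest on the differentiators of Billig and Futorny, whose vanishing is deduced from Mathieu's theorem. That route is closed here. We obtain the vanishing from a dimension count, so our proof also covers the classical cases without using them. The count resembles Joseph's proof of Bernstein's inequality (see \cite{Co}). For the Witt and Virasoro algebras, it is known that nonzero ideals of the enveloping algebra are large \cite{IS}, and that the quotients at nonzero central charge are simple \cite{PT}. Lemma \ref{cubic} is in the spirit of these results. The first step of Lemma \ref{noncusp} and the use of a cover follow \cite{Ma,BF,CL}.

Section \ref{pre} contains the definitions. Jet modules are studied in Section \ref{jet}, and the differentiators are shown to annihilate simple cuspidal modules in Section \ref{ann}. The classification is completed in Section \ref{main}.

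\section{Preliminaries}\label{pre}

Let $\Sigma$ be a connected smooth projective curve, let $P_+,P_-\subset\Sigma$ be disjoint nonempty finite sets, and put $X=\Sigma\setminus(P_+\cup P_-)$. Fix a line bundle $S$ on $X$, an isomorphism $S^{\otimes2}\cong\Omega_X$, and an algebraic connection on $S$, which exists because $X$ is affine. For $\mu\in\frac12\bZ$ put $F^\mu=\Gamma(X,S^{\otimes2\mu})$, and let $A=F^0$. The connection gives a derivation $u\mapsto u'$ of the commutative algebra $\bigoplus_\mu F^\mu$. It maps $F^\mu$ to $F^{\mu+1}$ and equals $d$ on $A$. Near each point of $X$ there is an analytic coordinate in which it is the ordinary derivative.

The \emph{Krichever-Novikov algebra} is $W=F^{-1}$, and its \emph{$N=1$ superalgebra} is $\fk=W\oplus F^{-1/2}$, with
\[
[f,g]=fg'-f'g,\qquad [f,\varphi]=f\varphi'-\tfrac12f'\varphi,\qquad[\varphi,\psi]=2\varphi\psi
\]
for $f,g\in W$ and odd $\varphi,\psi\in F^{-1/2}$. From now on $\fg$ is $W$ or $\fk$. Let $H=F^1/dA$, and let $\widehat\fg=\fg\oplus H$ be the central extension given by the cocycle
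\[
\omega(f,g)=f'''g,\qquad \omega(f,\varphi)=0,\qquad\omega(\varphi,\psi)=-4\varphi''\psi .
\]
We consider $\widehat\fg$ modules on which $H$ acts by a character $\gamma$. By Schur's lemma this includes all simple modules. The bracket always means that of $\fg$, so the supercommutator of $x,y\in\fg$ acts as $[x,y]+\gamma\omega(x,y)$. The central extension of \cite{KN,Sch} corresponds to the multiples of $\gamma=\sum_{p\in P_+}\Res_p$. For $X=\bC\setminus\{0\}$ we get the Virasoro algebra and, from the two square roots of $\Omega_X$, the Neveu-Schwarz and Ramond algebras.

Fix effective divisors $D_\pm$ of equal degree with supports $P_\pm$. For each vector bundle on $X$ we choose an extension $\cE$ to $\Sigma$, using for the $F^\mu$ the powers of one extension of $S$. If $\Gamma$ is the space of sections over $X$, put
\[
\Gamma[a,b]=H^0(\Sigma,\cE(-aD_++bD_-)),\qquad \Gamma^{\ge a}=\bigcup_b\Gamma[a,b],\qquad\Gamma^{\le b}=\bigcup_a\Gamma[a,b].
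\]
The letter $C$ denotes positive integers, not always the same, which do not depend on the running indices. We use three standard facts.
\begin{enumerate}
\item[(F1)] An algebraic bidifferential operator on $X$ maps $\Gamma_1[a,b]\times\Gamma_2[c,d]$ into $\Gamma_3[a+c-C,b+d+C]$.
\item[(F2)] The dimension of $\Gamma[a,b]$ is bounded in terms of $b-a$, and is zero if $a-b\ge C$. If $b-a\ge C$, then $\cE(-aD_++bD_-)$ is globally generated and has no $H^1$. Hence $\Gamma[a,b]$ generates $\Gamma$ over $A$, and $\Gamma=\Gamma^{\ge a}+\Gamma^{\le b}$.
\item[(F3)] $F^\mu[a,b]\,F^\nu[c,d]=F^{\mu+\nu}[a+c,b+d]$ if $b-a,d-c\ge C$. Indeed, multiplication of sections is surjective for two line bundles whose degrees exceed twice the genus \cite[Theorem 6]{Mu}.
\end{enumerate}

\begin{defi}\label{HC}
A $\widehat\fg$ module $M$ is a \emph{Harish-Chandra module} if it has a decreasing filtration $(M^{\ge a})_{a\in\bZ}$ and an increasing filtration $(M^{\le b})_{b\in\bZ}$, both exhaustive, such that for some $R\in\bN$ and all $a,b$:
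\begin{enumerate}
\item[(H1)] $\fg^{\ge a}M^{\ge b}\subseteq M^{\ge a+b-R}$ and $\fg^{\le a}M^{\le b}\subseteq M^{\le a+b+R}$;
\item[(H2)] $M[a,b]:=M^{\ge a}\cap M^{\le b}$ is finite dimensional;
\item[(H3)] $M=M^{\ge a}+M^{\le a+R}$.
\end{enumerate}
\end{defi}

The filtrations need not be separated. Call $M$ \emph{almost-graded} if $M=\bigoplus_{n\in\bZ}M_n$ with $\dim M_n<\infty$ and $\fg[a,b]M_n\subseteq\bigoplus_{j=a+n-R}^{b+n+R}M_j$ for some $R$. This is the notion of \cite{KN,Sch}, written without a basis of $\fg$. (Rational weights at the punctures are made integral by grouping consecutive degrees.) An almost-graded module is a Harish-Chandra module with $M^{\ge a}=\bigoplus_{n\ge a}M_n$ and $M^{\le b}=\bigoplus_{n\le b}M_n$.

Put $M_{(n)}=M[n,n+R+1]$. For $b-a>R$, (H3) gives $M[a,b]=M_{(a)}+M[a+1,b]$, and so
\begin{equation}\label{narrow}
M[a,b]=M_{(a)}+M_{(a+1)}+\dots+M_{(b-R-1)}.
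\end{equation}
By (F2), the same holds for sections of a vector bundle. We call $M$ \emph{cuspidal} if $\dim M_{(n)}\le d$ for some $d$ and all $n$. Then $\dim M[a,b]\le d(b-a)$ for $b-a>R$.

\begin{lemm}\label{bracket}
There is $C$ such that $[W[a,b],\fg[c,d]]\supseteq\fg[a+c+C,b+d-C]$ whenever $b-a,d-c\ge C$.
\end{lemm}
\begin{proof}
Choose finitely many $a_j\in A$ and $\theta_j\in W$ with $\sum_ja_j'\theta_j=1$. For $f\in W$ and $y\in F^\mu$ with $\mu\in\{-1,-\frac12\}$ we have
\[
[f,a_jy]-[a_jf,y]=(1-\mu)a_j'fy .
\]
By (F3), the left side of the lemma therefore contains $a_j'F^{\mu-1}[a+c+C_1,b+d-C_1]$ for some $C_1$ and all $j$. Now write $w\in F^\mu$ as $\sum_ja_j'(\theta_jw)$.
\end{proof}

A module is \emph{smooth at $P_+$} if each vector is killed by some $\fg^{\ge k}$. Smoothness at $P_-$ is defined with the $\fg^{\le k}$. For a puncture $p$, let $\widehat\fg_p$ be the completion of $\fg$ at $p$, extended by the cocycle $\Res_p\,\omega$. It is a completed Virasoro, Neveu-Schwarz or Ramond algebra.

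\begin{lemm}\label{smooth}
\begin{enumerate}
\item If $\gamma\omega(W^{\ge k},W^{\ge k})=0$ for some $k$, then $\gamma$ is a linear combination of the $\Res_p$ with $p\in P_+$, and $\gamma\omega(\fg^{\ge a},\fg^{\ge b})=0$ for $a+b\ge C$.
\item A simple module with a nonzero vector killed by some $\fg^{\ge k}$ is smooth at $P_+$. The simple modules smooth at $P_+$ are the restrictions of the simple smooth modules over $\bigoplus_{p\in P_+}\widehat\fg_p$.
\end{enumerate}
\end{lemm}
\begin{proof}
1. We have $\sum_{i=0}^3(-1)^i\binom3i(a^{3-i}f)'''a^ig=6(a')^3fg$, and the $(a_j')^3$ generate $F^3$. As in Lemma \ref{bracket}, it follows that $\gamma$ kills $(F^1)^{\ge k_1}$ for some $k_1$. With (F1) this gives the second claim. Since $P_-\neq\emptyset$, the sections over $X$ are dense in the sum of their completions at the points of $P_+$. So $\gamma$ extends continuously to the sum of the spaces of formal Laurent $1$-forms at these points. It kills exact forms, so it is a combination of residues.

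2. For large $k$ the space $\fg^{\ge k}$ is closed under the bracket, so the hypothesis of statement 1 holds. The vectors killed by some $\fg^{\ge k}$ then form a submodule. The action on it extends by continuity to the completions, and by density the submodules do not change.
\end{proof}

Finally, let $I_{ij}\subset A^{\otimes r}$ be the ideal of the diagonal $x_i=x_j$ in $X^r$. Write $I=I_{12}$ when $r=2$, and $\fd=I_{12}I_{13}I_{23}$ when $r=3$. The \emph{symbol} of $\tau\in I^\nu(F^{\mu_1}\otimes F^{\mu_2})$ is $\sigma(\tau)\in F^{\mu_1+\mu_2+\nu}$, given locally by $\sigma(\tau)=u(z,z)$ if $\tau=(x-y)^\nu u(x,y)$. The map $\sigma$ is surjective and $W$-equivariant. A bidifferential operator of total order less than $\nu$ kills such a tensor $\tau$.

We will use that the diagonal action of $W$ spans the tangent space of $X^r$ at every point with distinct coordinates. Consequently, a nonzero $W$-stable ideal of $A^{\otimes r}$ has no zero at such a point, since the order of vanishing can be lowered by differentiation.

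\section{Jet modules}\label{jet}

A \emph{flat bundle} is a finitely generated $A$ module $E$ with a connection $e\mapsto e'\in F^1\otimes_AE$. It is \emph{simple} if it is nonzero and has no nonzero proper submodule stable under the connection. For $\lambda\in\bC$, let $F(E,\lambda)$ be the space $E$ with the $W$ action
\[
f\cdot e=fe'+\lambda f'e .
\]
These are gauge modules in the sense of \cite{BFN}. Note that $F^\mu\otimes_AF(E,\lambda)=F(F^\mu\otimes_AE,\lambda+\mu)$. Let $W\otimes W$ act through multiplication in $U(W)$. A local computation gives
\begin{equation}\label{casimir}
(af)\cdot e-a(f\cdot e)=\lambda a'fe,\qquad \tau\cdot e=2\lambda(1-\lambda)\sigma(\tau)e
\end{equation}
for $a\in A$ and $\tau\in I^2(W\otimes W)$.

For $\fg=W$, put $T(E,\lambda)=F(E,\lambda)$, $\cA=A$ and $\lambda_0=1$. For $\fg=\fk$, put $\cA=A\oplus F^{1/2}$, with $F^{1/2}$ odd and of square zero, put $\lambda_0=\frac12$, and let
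\[
T(E,\lambda)=F(E,\lambda)\oplus F(F^{1/2}\otimes_AE,\lambda+\tfrac12),\qquad \varphi\cdot(e,\tilde e)=(\varphi\tilde e,\ \varphi e'+2\lambda\varphi'e),
\]
the second summand being odd. In both cases $\fg$ acts on $\cA=T(A,0)$ by superderivations.

An \emph{$\cA\fg$ module} is a module over $\fg$ and over $\cA$ in which the supercommutator of $x\in\fg$ and $a\in\cA$ is $x\cdot a$. Each $T(E,\lambda)=\cA\otimes_AE$ is an $\cA\fg$ module. So is the adjoint module, which is identified with $T(F^{-1},-1)$ by $(f,\varphi)\mapsto(f,2\varphi)$. A \emph{jet module} is an $\cA\fg$ module which is finitely generated over $A$ and on which $I^m(A\otimes\fg)$ acts by zero for some $m$.

The torsion submodule of a jet module has a nonzero $W$-stable annihilator, so it vanishes. The same applies to all $AW$ subquotients. By counting ranks, a jet module has finite length as an $AW$ module.

\begin{lemm}\label{jetW}
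The simple jet modules for $W$ are the $F(E,\lambda)$ with $E$ simple.
\end{lemm}
\begin{proof}
These modules are clearly simple jet modules. Let $Z$ be a simple jet module and $\fm$ a maximal ideal of $A$. The Lie algebra $\fm W$ acts on the finite dimensional space $Z/\fm Z\ne0$ through the solvable quotient $\fm W/\fm^mW$, whose derived algebra is $\fm^2W/\fm^mW$. By Lie's theorem, $\fm^2W$ acts nilpotently there. So the $AW$ submodule $I^2(A\otimes W)Z$ is proper, hence zero.

Now $I(A\otimes W)$ acts by $A$-linear maps through its symbol in $A$. Thus $(af)y-a(fy)=a'f\Lambda y$ for some $\Lambda\in\End_AZ$. Since the symbol is equivariant, $\Lambda$ commutes with $W$, so it is a scalar $\lambda$. Then $fy-\lambda f'y$ is $A$-linear in $f$, and it defines a connection $E$ with $Z=F(E,\lambda)$.
\end{proof}

\begin{prop}\label{tojet}
Up to a parity change, every nonzero jet module $Z$ has a nonzero $\cA\fg$ homomorphism to some $T(E,\lambda)$ with $E$ simple.
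\end{prop}
\begin{proof}
For $\fg=W$ this follows from Lemma \ref{jetW}. Let $\fg=\fk$. Consider the nonzero $AW$ homomorphisms from $Z_{\bar0}$ or $Z_{\bar1}$ to modules $F(E,\lambda)$ with $E$ simple. They exist, and only finitely many $\lambda$ occur because $Z$ has finite length. Choose one, $\pi$, with $\mathrm{Re}\,\lambda$ minimal. We may assume that it is defined on $Z_{\bar0}$.

For $y\in Z_{\bar1}$, the map $s\mapsto\pi(sy)$ on $F^{1/2}$ is an element of $F^{-1/2}\otimes_AF(E,\lambda)$. This defines an $AW$ homomorphism with parameter $\lambda-\frac12$, so $\pi(F^{1/2}Z_{\bar1})=0$ by minimality. It follows that $\pi(\varphi y)$ is $A$-linear in $y$.

As a function of $\varphi$, $\pi(\varphi y)$ is a differential operator of order less than $m$. If the largest order that occurs is $k$, the principal symbol is a nonzero $AW$ homomorphism $Z_{\bar1}\to F^{1/2-k}\otimes_AF(E,\lambda)$. Minimality forces $k=0$. So $\pi(\varphi y)=\varphi\,\pi_1(y)$ for an $AW$ homomorphism $\pi_1:Z_{\bar1}\to F^{1/2}\otimes_AF(E,\lambda)$.

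For $y\in Z_{\bar0}$, $e=\pi(y)$ and $s\in F^{1/2}$ we get
\[
\varphi\,\pi_1(\varphi y)=\pi(\varphi\varphi y)=\varphi^2\cdot e=\varphi(\varphi e'+2\lambda\varphi'e),\qquad
\varphi\,\pi_1(sy)=\pi(\varphi sy)=\varphi se .
\]
Cancelling $\varphi$, we see that $\pi\oplus\pi_1:Z\to T(E,\lambda)$ is an $\cA\fg$ homomorphism.
\end{proof}

Let $E$ be simple. By \eqref{casimir}, $T(E,\lambda)$ has no nonzero invariants unless $\lambda=0$ and $E\cong A$, when the invariants are the constants. For $\lambda\neq\lambda_0$ put
\[
L(E,\lambda)=T(E,\lambda)/T(E,\lambda)^{\fg}.
\]
For the Witt algebra, the next result is contained in \cite{LZ}.

\begin{prop}\label{irr}
Let $E$ be simple.
\begin{enumerate}
\item $L(E,\lambda)$ is a simple $\fg$ module for all $\lambda\ne\lambda_0$.
\item Every nontrivial simple $\fg$ submodule of $T(E,\lambda)$ is isomorphic to $L(E,\lambda)$ if $\lambda\neq\lambda_0$, and to $L(F^{-\lambda_0}\otimes_AE,0)$ up to a parity change if $\lambda=\lambda_0$.
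\item The modules $L(E,\lambda)$ and $\Pi L(E,\lambda)$ are pairwise non-isomorphic.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Z\subseteq T(E,\lambda)$ be a $\fg$ submodule which is not contained in the invariants.

Suppose $\fg=W$. If $\lambda\ne0,1$, then $Z$ is an $A$ submodule by \eqref{casimir}, so $Z=E$. If $\lambda=0$, then $W\cdot Z$ is a nonzero $AW$ submodule, so again $Z=E$. If $\lambda=1$, then $f\cdot e=(fe)'$, and the products $fe$ with $e\in Z$ span the simple $AW$ module $T(F^{-1}\otimes_AE,0)$. So $Z$ contains the image of this module under $u\mapsto u'$, which is $L(F^{-1}\otimes_AE,0)$.

Suppose $\fg=\fk$. Then $Z_{\bar1}\ne0$, since the odd part generates $\fk$. So $F^{-1/2}Z_{\bar1}$ is a nonzero $AW$ submodule of $E$, and $Z_{\bar0}=E$. As $(a\varphi)\cdot e-\varphi\cdot(ae)=(2\lambda-1)a'\varphi e$, we get $Z=T(E,\lambda)$ if $\lambda\ne\frac12$. If $\lambda=\frac12$, then $\varphi\cdot e=(\varphi e)'$. So $Z$ contains the image of the homomorphism $\Pi T(F^{-1/2}\otimes_AE,0)\to T(E,\frac12)$, $(e,\tilde e)\mapsto(\tilde e,e')$, whose kernel is the space of invariants. This proves statements 1 and 2.

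For statement 3, \eqref{casimir} shows that the $W$ module $F(E,\lambda)$, or its quotient by the invariants, determines $\lambda(1-\lambda)$. If this number is nonzero, the module also determines the action of $A$, then $\lambda$, and then $E$. For $\fg=W$ it remains to treat $L=L(E,0)$. Here $u\mapsto(f\mapsto fu)$ embeds the $AW$ module $F^1\otimes_AF(E,0)$ in $\Hom(W,L)$. The image is the $A$-span of the maps $f\mapsto f\cdot v$ with $v\in L$. So $L$ determines $E$.

For $\fg=\fk$, one of $\lambda,\lambda+\frac12$ lies outside $\{0,1\}$, so the corresponding parity component determines $(E,\lambda)$. Finally, suppose $L(E,\lambda)\cong\Pi L(E_1,\lambda_1)$. Comparing the scalars in \eqref{casimir} on both components gives $\lambda+\lambda_1=\frac12$. Also $\lambda=\lambda_1+\frac12$ if $\lambda\notin\{0,1\}$, and $\lambda_1=\lambda+\frac12$ otherwise. Hence $\lambda$ or $\lambda_1$ equals $\frac12$, which is excluded.
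\end{proof}

\section{Annihilators of cuspidal modules}\label{ann}

In this section $M\ne0$ is a cuspidal module with central character $\gamma$. Let $W_\gamma=W\oplus\bC1$ be the $W$ module with $f\cdot g=[f,g]+\gamma\omega(f,g)1$ and $f\cdot1=0$. We write $\Phi$ for the maps $x_1\otimes\dots\otimes x_r\mapsto x_1\cdots x_r\in\End M$. On $W_\gamma^{\otimes r}$ the map $\Phi$ is $W$-equivariant.

Group the factors of $W^{\otimes6}$ into the couples $(1,2),(3,4),(5,6)$. For $\nu=2,4$ put
\[
\Psi_\nu=(I_{12}I_{34}I_{56})^\nu\Big(\prod I_{ij}^9\Big)W^{\otimes6},
\]
the product being over the twelve pairs $i<j$ lying in different couples. Taking the symbol in each couple gives a surjection $\sigma:\Psi_\nu\to\fd^{36}(F^{\nu-2})^{\otimes3}$. Elements of $\Psi_\nu$ act on $W$ modules through multiplication in $U(W)$.

\begin{lemm}\label{separate}
Let $\eta\in W_\gamma^{\otimes3}$ have symmetric image $\bar\eta\in W^{\otimes3}$.
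\begin{enumerate}
\item If $\psi\in\Psi_4$, then $\psi\eta=6\cdot24^3\,\gamma^{\otimes3}(\sigma(\psi)\bar\eta)\,1\otimes1\otimes1$.
\item If $\gamma=0$, $\psi\in\Psi_2$ and $\sigma(\psi)$ is symmetric, then $\psi\eta=-6\cdot4^3\,\sigma(\psi)\bar\eta$.
\end{enumerate}
\end{lemm}
\begin{proof}
Expand $\psi\eta$ by the Leibniz rule. The action of at most six vector fields on one factor, central term included, is given by differential operators of total order at most $8$ in these fields. So a term vanishes if fields from different couples act on the same factor. In the remaining terms, the three couples act on the three factors, one on each. In particular, $\psi$ kills tensors with a factor $1$.

It remains to compute the action of one couple $\tau$ on $u\in W$. If $\tau\in I^2(W\otimes W)$ and $\gamma=0$, then $\tau u=-4\sigma(\tau)u$ by \eqref{casimir} with $\lambda=-1$. If $\tau\in I^4(W\otimes W)$, only the term $-f'''g'u$ of $\omega(f,[g,u])$ contributes, and $\tau u=24\gamma(\sigma(\tau)u)1$.
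\end{proof}

The next lemma is the key step. A dimension count gives a relation on each large piece of $M$. These relations depend on the piece, but they all have one common consequence.

\begin{lemm}\label{relation}
There is $\eta\in W_\gamma^{\otimes3}$ such that $\Phi(\eta)=0$ and $\bar\eta$ is nonzero and symmetric.
\end{lemm}
\begin{proof}
\emph{Step 1: a subalgebra of polynomial vector fields.} Fix a nonconstant $t\in A$. In the coordinate $t$, the connection on $F^\mu$ is $\ptl_t+\mu\alpha$, where $\alpha$ is a rational function which is regular on $X$ outside the zeros of $dt$. So the third derivative on $W$ is
\[
(\ptl_t+\alpha)\ptl_t(\ptl_t-\alpha)=\ptl_t^3+2q\ptl_t+\ptl_t(q),\qquad q=-\ptl_t(\alpha)-\tfrac12\alpha^2 .
\]
Choose $0\ne h\in\bC[t]$ such that $\theta=h\ptl_t\in W$ and $hq\in A$, and put $\fw=\bC[t]\theta$. For $f,g\in\fw$ we have $\omega(f,g)=-q[f,g](dt)^2$ in $H$, because polynomial $1$-forms in $t$ are exact. Hence $f\mapsto f-\gamma(qf(dt)^2)1$ is a $\fw$-equivariant map $\fw\to W_\gamma$.

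Identify $\fw^{\otimes3}$ with $\bC[t_1,t_2,t_3]$ by $p\mapsto p\,\theta^{\otimes3}$. The symmetric tensors form the polynomial ring $\Lambda=\bC[e_1,e_2,e_3]$ in the elementary symmetric functions. For $p\in\Lambda$, let $\eta_p$ be its image in $W_\gamma^{\otimes3}$. The map $p\mapsto\Phi(\eta_p)$ is $\fw$-equivariant.

\emph{Step 2: operators on $\Lambda$.} Put $h_i=h(t_i)$, $\Delta=\prod_{i<j}(t_i-t_j)$ and $G_0=(h_1h_2h_3)^2\Delta^{36}$. For $b\in\Lambda$, apply Lemma \ref{separate}(2) to the $W$ module $W^{\otimes3}$ and the element
\[
\psi=b(t_1,t_3,t_5)\,\big((t_1-t_2)(t_3-t_4)(t_5-t_6)\big)^2\prod(t_i-t_j)^9\,\theta^{\otimes6}.
\]
We see that multiplication by $G_0b$ on $\Lambda$ is induced by an element of $U(\fw)$.

The field $t^k\theta$ acts on $\Lambda$ as the derivation $\delta_k=\sum_ih_it_i^k\ptl_{t_i}$ plus multiplication by an element of $\Lambda$. The matrix $(\delta_ke_j)$, where $0\le k\le2$ and $1\le j\le3$, has determinant $\pm h_1h_2h_3\Delta^2$. Put $G=G_0h_1h_2h_3\Delta^2$ and $\ptl_j=\ptl/\ptl e_j$. By Cramer's rule, $G\ptl_j$ is induced by an element of $U(\fw)$. Hence so are the seven operators
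\begin{equation}\label{seven}
G^2,\qquad G^2\ptl_j,\qquad G\,\ptl_j(G)\qquad(j=1,2,3).
\end{equation}

\emph{Step 3: the count.} For $n\in\bZ$ and $i\ge0$ put
\[
Z_{n,i}=\{p\in\Lambda\mid\Phi(\eta_p)M[n-i,n+i]=0\}.
\]
By (H1) and equivariance, there is $C_0$, independent of $n$ and $i$, such that each operator in \eqref{seven} maps $Z_{n,i+C_0}$ into $Z_{n,i}$. Put $K=C_0+R+1$.

Let $\ell\in\bN$. If $p$ has degree at most $\ell$ in $e_1,e_2,e_3$, then $\Phi(\eta_p)$ maps $M[n-K\ell,n+K\ell]$ into $M[n-(K+C)\ell,n+(K+C)\ell]$. These $p$ form a space of dimension at least $\ell^3/6$. The linear maps between the two pieces of $M$ form a space of dimension at most $4d^2K(K+C)\ell^2$. So we can fix $\ell$ such that, for every $n$, the space $Z_{n,K\ell}$ contains some $p_n\ne0$ of degree at most $\ell$.

Now
\[
\big(G^2\ptl_j-kG\ptl_j(G)\big)(G^kp)=G^{k+2}\ptl_jp .
\]
Use this to differentiate $p_n$ down to a nonzero constant, and multiply by $G^2$ in the remaining steps. After $\ell$ steps we get $G^{2\ell}\in Z_{n,(K-C_0)\ell}$. Thus $\Phi(\eta_{G^{2\ell}})$ kills $M_{(n)}$ for every $n$, and it kills $M$ by \eqref{narrow}.
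\end{proof}

\begin{lemm}\label{cubic}
We have $\gamma=0$, and $\Phi(\fd^m\fg^{\otimes3})=0$ for some $m$.
\end{lemm}
\begin{proof}
By Lemmas \ref{relation} and \ref{separate}(1), $\gamma^{\otimes3}$ kills $\fd^{36}(F^2)^{\otimes3}\bar\eta$. So the ideal of all $a\in A^{\otimes3}$ with $\gamma^{\otimes3}(a(F^1)^{\otimes3})=0$ is nonzero. Since $\gamma$ is $W$-invariant, this ideal is stable under $W$ acting in each variable separately. Hence it is the unit ideal, and $\gamma=0$.

Let $K$ be the space of symmetric tensors in $W^{\otimes3}$ killed by $\Phi$. It is $W$-stable. By Lemmas \ref{relation} and \ref{separate}(2), it is nonzero and contains $K_1=(\fd^{36})^{S_3}K$. The $A^{\otimes3}$ submodule of $W^{\otimes3}$ generated by $K_1$ is nonzero and $W$-stable. So it contains $\fd^mW^{\otimes3}$ for some $m\ge2$, by the Nullstellensatz. Since $K_1$ is a module over $(A^{\otimes3})^{S_3}$, the symmetrization of any $\chi\in\fd^mW^{\otimes3}$ lies in $K_1$. The bracket kills $I^2(W\otimes W)$, so symmetrizing does not change $\Phi(\chi)$. Thus $\Phi(\fd^mW^{\otimes3})=0$.

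Let $\fg=\fk$. The kernel of $\Phi$ on $\fg^{\otimes3}$ is a $\fg$ submodule. Suppose it contains $\fd^mV$, where $V=W\otimes F^{\mu_2}\otimes F^{\mu_3}$. Add a variable with index $0$, and take
\[
\sum_i\varphi_i\otimes\chi_i\in I_{01}I_{02}^2I_{03}^2\fd^m(F^{-1/2}\otimes V),\qquad\chi_i\in\fd^mV .
\]
Then $\sum_i\varphi_i\cdot\chi_i$ lies in the kernel. The brackets with the second and third factors contribute nothing. The bracket with the first factor gives $-\frac32$ times the symbol in the variables $0,1$. These symbols fill $I_{12}^2I_{13}^2\fd^m(F^{-1/2}\otimes F^{\mu_2}\otimes F^{\mu_3})$. The same argument applies in the other two positions, so we reach all components of $\fg^{\otimes3}$ after increasing $m$.
\end{proof}

To pass from three points to two we need a form of Bernstein's inequality. Put $B=A\otimes A$.

\begin{lemm}\label{bern}
Let $Y=\bigcup_{n\ge1}Y_n$ be a module over $B$ and $W$ satisfying the Leibniz rule, with $Y_n\subseteq Y_{n+1}$ and $\dim Y_n\le Cn$. Suppose that for each $x\in B\cup W$ there is $c$ with $xY_n\subseteq Y_{n+c}$ for all $n$. Then every element of $Y$ is killed by a power of $I$.
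\end{lemm}
\begin{proof}
Otherwise some $y\in Y$ has a prime annihilator $\fp\not\supseteq I$. Let $r\in\{0,1,2\}$ be the height of $\fp$. Working at a smooth point of its zero set off the diagonal, choose $b_1,\dots,b_r\in\fp$ and $f_1,\dots,f_r\in W$ with $\det(f_i\cdot b_j)\notin\fp$.

Suppose $\sum_{|\alpha|\le k}a_\alpha f^\alpha y=0$, where $a_\alpha\in B$ and the $f^\alpha$ are ordered monomials. Apply the monomials $b^\beta$ with $|\beta|=k$. They kill the terms with $|\alpha|<k$. For $|\alpha|=k$ we have $b^\beta f^\alpha y=(-1)^kc_{\alpha\beta}y$, where $(c_{\alpha\beta})$ is the matrix of the pairing induced by $(f_i\cdot b_j)$ on $k$-th symmetric powers. This matrix is nonsingular modulo $\fp$, so $a_\alpha\in\fp$ for $|\alpha|=k$.

Choose $2-r$ elements of $B$ which are algebraically independent modulo $\fp$. We have shown that the vectors $af^\alpha y$, with $a$ a monomial in these elements, are linearly independent. So $\dim Y_n$ grows at least quadratically, a contradiction.
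\end{proof}

The elements of $I^m(\fg\otimes\fg)$ are the analogues of the differentiators of \cite{BF,CL}.

\begin{prop}\label{quadratic}
If $M$ is simple and cuspidal, then $\Phi(I^m(\fg\otimes\fg))=0$ for some $m$.
\end{prop}
\begin{proof}
Take $m$ as in Lemma \ref{cubic}. For a three element set $T\subset\{1,2,3,4\}$, let $\fd_T\subset A^{\otimes4}$ be the product of the $I_{ij}$ with $i<j$ in $T$. Put $J=I_{12}^2I_{34}^2\sum_T\fd_T^m$. The factor $I_{12}^2I_{34}^2$ allows us to interchange the first two or the last two operators, up to sign. Any $T$ can be made consecutive in this way, so $\Phi(J\fg^{\otimes4})=0$.

At a zero of $J$ we have $x_1=x_2$, or $x_3=x_4$, or $\{x_1,x_2\}=\{x_3,x_4\}$. Let $s_1,\dots,s_l$ generate the algebra $B^{S_2}$. By the Nullstellensatz there is $k$ such that $Q=I^k(\fg\otimes\fg)$ satisfies
\begin{equation}\label{nilp}
\Phi\big((s_i\otimes1-1\otimes s_i)^k(Q\otimes Q)\big)=0\qquad(1\le i\le l).
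\end{equation}
If $\Phi(Q)=0$ we are done, so assume $\Phi(Q)\ne0$.

For $q\in Q$ and $w\in M$, define $y(q,w)\in\Hom(B,M)$ by $b\mapsto\Phi(bq)w$. The natural actions of $B$ and $W$ on $\Hom(B,M)$ satisfy the Leibniz rule, and
\[
b\,y(q,w)=y(bq,w),\qquad f\,y(q,w)=y(f\cdot q,w)+y(q,fw).
\]
Let $Q_0$ be a finite dimensional space generating $Q$ over $B^{S_2}$. Let $Q_n$ be the span of the products of $Q_0$ with the monomials of degree at most $n$ in the $s_i$. Put
\[
Y_n=\mathrm{span}\ y\big(Q_n,\Phi(Q_n)M[-n,n]\big).
\]
Each element of $B\cup W$ shifts this filtration by a bounded amount. By \eqref{nilp}, we can lower the exponents of the $s_i$ in the first argument below $k$, at the cost of raising them in the second. Hence
\[
Y_n\subseteq\mathrm{span}\ y\big(Q_{lk},\Phi(Q_{2n})M[-n,n]\big)\subseteq\mathrm{span}\ y\big(Q_{lk},M[-Cn,Cn]\big).
\]
So Lemma \ref{bern} applies to $\bigcup_nY_n$. Take a homogeneous $0\neq w\in\Phi(Q)M$. Since $Q$ is finitely generated over $B$, we get $\Phi(I^j(\fg\otimes\fg))w=0$ for some $j$.

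Let $\cI$ be the kernel of the multiplication $\cA\otimes\cA\to\cA$. Then $I\subseteq\cI$. Also $\cI^{j+2}\subseteq I^j(\cA\otimes\cA)$, because the ideal generated by the odd elements has cube zero. The space $\cI^{j+2}(\fg\otimes\fg)$ is $\fg$-stable, so the vectors it kills form a submodule. This submodule contains $w$, and hence equals $M$.
\end{proof}

\section{Main results}\label{main}

We first dispose of the modules which are not cuspidal.

\begin{lemm}\label{noncusp}
Let $M$ be a simple Harish-Chandra module which is not cuspidal. Then $M^{\ge a}=0$ for $a\gg0$, or $M^{\le b}=0$ for $b\ll0$. In particular, $M$ is smooth at $P_+$ or at $P_-$.
\end{lemm}
\begin{proof}
By symmetry, assume that $\dim M_{(-n)}$ is unbounded as $n\to+\infty$. The submodule $\bigcap_aM^{\ge a}$ is not $M$, since otherwise the spaces $M_{(-n)}=M^{\le-n+R+1}$ would decrease with $n$. So it is zero. Take $v_0\in M^{\ge a}\setminus M^{\ge a+1}$. If $n_0$ is large and $x,y\in\fg^{\ge n_0}$, then $\gamma\omega(x,y)v_0\in M^{\ge a+1}$ by (H1). Hence
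\begin{equation}\label{nocenter}
\gamma\omega(\fg^{\ge n_0},\fg^{\ge n_0})=0 .
\end{equation}

Fix $C$ as in Lemma \ref{bracket}, and put $M'=M[-R,3C+2R+1]$. The action gives a map $M_{(-n)}\to\Hom(\fg[n,n+3C],M')$, whose target has bounded dimension. So for some $n>\max(n_0,0)$ there is $v\ne0$ with $\fg[n,n+3C]v=0$. By Lemma \ref{bracket}, \eqref{nocenter} and induction, $v$ is killed by
\[
\fg[jn+(j-1)C,\ jn+(2j+1)C]\qquad(j\in\bN).
\]
Consecutive intervals overlap in length $(j+1)C-n$, which tends to infinity. By \eqref{narrow} for $\fg$, some $\fg^{\ge k}$ kills $v$. So $M$ is smooth at $P_+$ by Lemma \ref{smooth}.

Now choose $k>R$ with $\fg^{\ge k}M'=0$. Suppose that $0\ne v\in M_{(n)}$ is homogeneous and $n>k+2C$. Let $K\ge k$ be minimal with $\fg^{\ge K}v=0$. For $f\in W[-n,-n+3C]$ and $y\in\fg^{\ge K}$ we have $fv\in M'$, so $yfv=0=fyv$ and $[f,y]v\in\bC v$. By Lemma \ref{bracket}, $\fg^{\ge K-n+C}v\subseteq\bC v$.

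An element of $\fg^{\ge R+1}$ raises the separated filtration $(M^{\ge a})$, so it has no nonzero eigenvalue. The minimality of $K$ now forces $K=k$. Then $\bC v$ is stable under $\fg^{\ge-C-1}$, which generates $\fg$ by Lemma \ref{bracket}. So $M=\bC v$, a contradiction. Thus $M_{(n)}=0$ for large $n$, and the lemma follows from \eqref{narrow}.
\end{proof}

Let $M$ be a nontrivial simple cuspidal module. By Lemma \ref{cubic} it is a $\fg$ module. The space $\Hom(\fg,M)$ is an $\cA\fg$ module in the natural way. The map
\[
v\mapsto\check v,\qquad \check v(x)=(-1)^{|x||v|}xv,
\]
embeds the $\fg$ module $M$ in it. Let $\check M$ be the $\cA$-span of the image. It is an $\cA\fg$ submodule, and it plays the role of the $A$-cover.

\begin{lemm}\label{cover}
$\check M$ is a jet module.
\end{lemm}
\begin{proof}
Take $m\ge2$ as in Proposition \ref{quadratic}. The value of $a(uv)^{\vee}$ at $x$ is $\pm(ax)uv$, with a sign depending only on the parities. Hence
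\begin{equation}\label{kill}
\sum_ia_i(u_iv)^\vee=0\qquad\text{for }v\in M\text{ and }\sum_ia_i\otimes u_i\in I^m(\cA\otimes\fg).
\end{equation}
The action of $\fg$ on $\cA$ has order at most one, so $I^m(A\otimes\fg)$ kills $\check M$.

The quotient $(\cA\otimes\fg)/I^m(\cA\otimes\fg)$ is finitely generated and projective over the second copy of $A$. So it is the sum of the images of finitely many spaces $a_l\otimes\fg$, and the resulting surjection from $\bigoplus_l\fg$ splits. This gives bidifferential operators $D_l$ with
\[
a\otimes u\equiv\sum_la_l\otimes D_l(a,u)\pmod{I^m(\cA\otimes\fg)}.
\]
Since $M=\fg M$, the space $M$ is spanned by vectors $uv$ with $u\in\fg[i,i+C]$ and $v\in M_{(j)}$. By (F2), $\check M$ is generated over $A$ by the elements $a(uv)^\vee$ with $a\in\cA[-i-j,-i-j+C]$. By \eqref{kill},
\[
a(uv)^\vee=\sum_la_l\,\big(D_l(a,u)v\big)^\vee .
\]
By (F1) and (H1), all the vectors $D_l(a,u)v$ lie in one space $M[-C_1,C_1]$, independent of $i$ and $j$. So $\check M$ is finitely generated over $A$.
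\end{proof}

\begin{theo}\label{cuspidal}
Up to a parity change, every nontrivial simple cuspidal $\widehat\fg$ module is isomorphic to $L(E,\lambda)$ for a simple flat bundle $E$ and some $\lambda\ne\lambda_0$.
\end{theo}
\begin{proof}
By Lemma \ref{cover} and Proposition \ref{tojet}, there is a nonzero $\cA\fg$ homomorphism from $\check M$ to some $T(E,\lambda)$, up to a parity change. It is nonzero on $M$, because $M$ generates $\check M$ over $\cA$. So $M$ is a simple submodule of $T(E,\lambda)$, and Proposition \ref{irr} applies.
\end{proof}

We turn to the converse.

\begin{lemm}\label{converse}
\begin{enumerate}
\item Every simple module which is smooth at $P_+$ or at $P_-$ is a Harish-Chandra module.
\item Every $L(E,\lambda)$ is almost-graded and cuspidal.
\end{enumerate}
\end{lemm}
\begin{proof}
1. Let $v\ne0$ be homogeneous with $\fg^{\ge k}v=0$. By (F1) and Lemma \ref{smooth}, we can choose $R\in\bN$ with $R\ge k$ such that $[\fg^{\ge a},\fg^{\ge b}]\subseteq\fg^{\ge a+b-R}$, and $\gamma\omega(\fg^{\ge a},\fg^{\ge b})=0$ for $a+b\ge R$. Put $M^{\le b}=M$ for all $b$. Let $M^{\ge a}$ be spanned by the vectors $x_1\cdots x_jv$ with $j\ge0$, $x_i\in\fg^{\ge a_i}$ and $\sum_i(a_i-R)\ge a$. Then (H1) and (H3) are clear.

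Reordering the factors does not lower this sum. So $M^{\ge a}$ is spanned by ordered monomials, applied to $v$, in a basis of a complement of $\fg^{\ge k}$ adapted to the filtration. Each factor contributes at most $-1$ to the sum, and each $\fg^{\ge c}/\fg^{\ge c+1}$ is finite dimensional. This gives (H2). The case of $P_-$ is symmetric.

2. By (F1) and (F2), $T=T(E,\lambda)$ is a cuspidal Harish-Chandra module, and $T[a,b]=0$ for $a-b\gg0$. Give $L=L(E,\lambda)$ the image filtrations. If $L\ne T$, and $y\in T^{\ge a}$ and $z\in T^{\le b}$ differ by a constant, then $y\in T[a,\max(b,0)]$ and $z\in T[\min(a,0),b]$. So $L$ has the same properties.

Choose a graded complement $L_{a,b}$ of $L[a+1,b]+L[a,b-1]$ in $L[a,b]$. By induction on $b-a$, the space $L[a,b]$ is the sum of the $L_{a_1,b_1}$ with $a_1\ge a$ and $b_1\le b$. The sum of all the $L_{a,b}$ is direct, as one sees by taking in a relation the term with least $a$ and then greatest $b$. By \eqref{narrow}, $L_{a,b}=0$ unless $|b-a|$ is bounded. So $L_n=\bigoplus_bL_{n,b}$ is an almost grading.
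\end{proof}

Lemmas \ref{smooth}, \ref{noncusp} and \ref{converse}, Theorem \ref{cuspidal} and Proposition \ref{irr} together give our main result.

\begin{theo}\label{maintheo}
Let $\Sigma$ be a connected smooth projective curve of any genus, let $P_\pm$ be disjoint nonempty finite subsets, and let $\fg$ be $W$ or $\fk$. The simple Harish-Chandra $\widehat\fg$ modules are exactly the following:
\begin{enumerate}
\item the restrictions of the simple smooth modules over $\bigoplus_{p\in P_+}\widehat\fg_p$;
\item the restrictions of the simple smooth modules over $\bigoplus_{p\in P_-}\widehat\fg_p$;
\item the modules $L(E,\lambda)$ and $\Pi L(E,\lambda)$, where $E$ is a simple flat bundle on $X$ and $\lambda\in\bC\setminus\{\lambda_0\}$.
\end{enumerate}
The modules in 3 are pairwise non-isomorphic, and the center acts on them by zero.
\end{theo}

\begin{coro}\label{almost}
Let $M=\bigoplus_nM_n$ be a simple almost-graded $\widehat\fg$ module. Then $M_n=0$ for $n\gg0$, or $M_n=0$ for $n\ll0$, or $M$ is isomorphic to some $L(E,\lambda)$ up to a parity change. All the $L(E,\lambda)$ occur. In every case the central character is a multiple of $\sum_{p\in P_+}\Res_p$.
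\end{coro}
\begin{proof}
Only the last claim remains. Both filtrations are separated, so \eqref{nocenter} and its analogue at $P_-$ hold. By Lemma \ref{smooth}, $\gamma$ is a combination of the residues at $P_+$, and also of those at $P_-$. The only linear relation among all these residues is that their sum is zero.
\end{proof}

\begin{rema}\rm
Let $X=\bC\setminus\{0\}$ with coordinate $z$. A simple weight module with finite dimensional weight spaces is almost-graded, and the first two cases of Corollary \ref{almost} give the highest and lowest weight modules. If $L(E,\lambda)$ is a weight module, then an eigenvector of $z\ptl_z$ generates a flat subbundle of rank one, so $E=z^\alpha\bC[z^{\pm1}]$. Thus we recover the theorems of \cite{Ma,Su} and the results of \cite{CLL,CL} for the Ramond and Neveu-Schwarz algebras. On any other $X$ the fundamental group is free and nonabelian. Each of its finite dimensional irreducible representations gives a simple flat bundle, so all ranks occur.
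\end{rema}

\begin{rema}\rm
The first two classes in Theorem \ref{maintheo} depend only on the formal neighborhoods of the punctures. For one puncture they are studied in \cite{MZ,LPX}. All these modules satisfy Definition \ref{HC}, but we do not determine which of them carry an almost grading in the strict sense.
\end{rema}

\end{document}
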